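\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\title[Exceptional Brieskorn singularities]
{Exceptional Brieskorn singularities in every dimension and the
sharp bound for exceptional weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\De}{{\varDelta}}
\newcommand{\ep}{\varepsilon}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dif}{\operatorname{Diff}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
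\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\down}[1]{\lfloor #1\rfloor}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{say}[subsection]{}
\newtheorem{exmp}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}

\begin{document}

\begin{abstract}
This paper determines the exceptional canonical singularities of
Brieskorn type in all dimensions. The answer follows from a closed
formula for the alpha invariant of the exceptional divisor of the
weighted blow-up. We also find, in each dimension, the largest degree
of a weighted homogeneous polynomial that defines an exceptional
canonical singularity. No non-degeneracy is assumed, and the maximum
is attained by a single singularity.
\end{abstract}
\maketitle

\section{Introduction}

Exceptional singularities come from Shokurov's theory of complements
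\cite[\S 5]{Sh}. They are the higher dimensional counterparts of the
Du Val points $E_6$, $E_7$, $E_8$, and one would like to list them.
For hypersurfaces this problem was taken up by Ishii and Prokhorov
\cite{IP}. They reduced the non-degenerate canonical case to the
weighted homogeneous one, and then obtained two results:
\begin{enumerate}
\item[(1)]
in each dimension, only finitely many weights belong to non-degenerate
weighted homogeneous polynomials defining exceptional canonical
singularities \cite[Theorem 4.5]{IP};
\item[(2)]
a complete list of the exceptional canonical singularities of
Brieskorn type in dimension $3$ \cite[Theorem 5.1]{IP}.
\end{enumerate}
The proof of (1) is by contradiction and gives no bound. The proof of
(2) goes through the cases one at a time, using the theory of regular
complements on surfaces.

Kudryavtsev later classified the exceptional hypersurface
singularities of dimension $3$ \cite{Ku3}. In higher dimensions he
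found some exceptional Brieskorn singularities, among them six
terminal ones of dimension $4$ \cite{Ku2} and the series with
exponents $(n-1,n,\dots,n)$ \cite[I, \S 1]{Ku3}. General boundedness
theorems are now available, for exceptional Fano varieties \cite{Bi}
and, up to deformation, for singularities with a sufficiently mild plt
blow-up \cite{HLM}. They do not provide explicit constants.
Whether a given singularity is exceptional is decided by the alpha
invariant of a log Fano variety. This invariant has been computed for
many weighted del Pezzo surfaces \cite{CPS}. In arbitrary dimension
there are lower bounds \cite{JK,BGK,ST}, and exact values for special
series, such as smooth hypersurfaces of index one with an Eckardt
point \cite{Ch,CP} and the examples of \cite{To,ELW}.

Here we extend (2) to all dimensions and replace (1) by the best
possible bound. We prove that a canonical singularity
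\[
x_1^{a_1}+\cdots+x_n^{a_n}=0,\qquad 2\le a_1\le\cdots\le a_n,\quad n\ge3,
\]
is exceptional if and only if
\[
\sum_{k<n}\frac1{a_k}<1,\qquad\text{and}\qquad
\frac1{a_i-1}+\sum_{k\ne i,j}\frac1{a_k}<1
\quad\text{whenever $a_i=a_j$, $i\ne j$}.
\]
More precisely, we compute the alpha invariant attached to every
canonical Brieskorn singularity, exceptional or not
(Theorem~\ref{Brieskorn}). For an arbitrary weighted homogeneous
polynomial we give no such criterion, but we obtain the following.
Let $u$ be the product of the first $n-1$ terms of Sylvester's
sequence $2,3,7,43,\dots$. If a weighted homogeneous polynomial in $n$
variables defines an exceptional canonical singularity, then its
degree with respect to coprime integral weights is at most $u(u-1)$.
Exactly one singularity attains this value (Theorem~\ref{bound}). The
polynomial may be degenerate and the singularity need not be isolated.

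In \S 2 we express exceptionality through log canonical thresholds of
homogeneous functions. In \S 3 we estimate the degree of such a
function in terms of a log canonical centre. For centres of dimension
at least two we prove a weighted form of a lemma of Pukhlikov. For
one-dimensional centres we pass to characteristic $p$. The main new
step is made there: it eliminates the variables that vanish on the
centre, with no loss in the estimate. In \S 4 we bound the weights,
adapting a method from the theory of lattice simplices
\cite{Av,AKN}. In \S 5 we treat the Brieskorn singularities.

\section{Preliminaries}

Varieties are complex unless a field of positive characteristic is
named. For the terms lc, klt and plt we follow \cite{KM}. An
\textsl{lc centre} of an lc pair is the centre of a divisor of log
discrepancy zero. An lc pair has finitely many lc centres.

\begin{defn}
A klt singularity $(X,x)$ is \textsl{exceptional} if, for each
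boundary $D$ with $(X,D)$ lc near $x$, at most one divisor over $X$
has log discrepancy zero. It is \textsl{weakly exceptional} if it has
only one plt blow-up up to isomorphism. The \textsl{alpha invariant}
$\alpha(S,\De)$ of a klt log Fano pair is the infimum of
$\lct(S,\De;D)$ over all effective $D\sim_{\bQ}-(K_S+\De)$.
\end{defn}

\begin{say}\label{notation}
Let $n\ge3$ and let $w_1\ge\cdots\ge w_n$ be positive rational
numbers. Put $\deg x_i=w_i$, and let $f\in\bC[x_1,\dots,x_n]$ be
homogeneous of degree $1$. We assume that $X=\{f=0\}$ is normal, and
singular at $0$. (A smooth point is not exceptional.) Set
\[
X^*=X\setminus\{0\},\qquad R=\bC[x_1,\dots,x_n]/(f),\qquad
I=w_1+\cdots+w_n-1 .
\]
Let $d$ be the least common denominator of the $w_i$. Then
$dw=(dw_1,\dots,dw_n)$ is a primitive integral vector, and $d$ is the
degree of $f$ for these integral weights. They define an action of
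$\bC^*$ on $X$. For $U_i=X\cap\{x_i=1\}$, the action map
\begin{equation}\label{chart}
\bC^*\times U_i\longrightarrow X\cap\{x_i\ne0\}
\end{equation}
is finite \'etale and surjective.

By a \textsl{form} we mean a non-zero homogeneous element of $R$ of
positive degree. For a form $g$, let $\lct(X^*,g)$ be the largest $c$
such that $(X^*,c\dv g)$ is lc. When $X$ is canonical we put
\[
\theta(g)=\deg g\cdot\lct(X^*,g),\qquad \theta(X)=\inf_g\theta(g).
\]
\end{say}

The next proposition is a translation of known criteria.

\begin{prop}\label{criterion}
Suppose that $X$ is canonical. Then $I>0$, and the weighted blow-up
$Y\to X$ with weight $dw$ is a plt blow-up. Let $S$ be its exceptional
divisor and $\De=\dif_S(0)$. Then
\begin{enumerate}
\item $\alpha(S,\De)=\theta(X)/I$;
\item $(X,0)$ is exceptional if and only if $\theta(g)>I$ for every
form $g$;
\item $(X,0)$ is weakly exceptional if and only if $\theta(X)\ge I$.
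\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{chart} each $U_i$ is klt. The pair $(Y,S)$ is covered by the
quotients of the pairs $(\bC\times U_i,\{0\}\times U_i)$ by cyclic
groups of order $dw_i$. These groups act freely in codimension one,
because $dw$ is primitive and $X$ is not a coordinate hyperplane.
Hence $(Y,S)$ is plt, and $K_S+\De$ pulls back to $K_{U_i}$. The log
discrepancy of $S$ is $dI$, so $I>0$ and
$-(K_S+\De)\sim_\bQ-dI\,S|_S$.

For a form $g$, let $D_g$ be the restriction to $S$ of the proper
transform of $\dv g$. Then $D_g\sim_\bQ-(d\deg g)S|_S$, and $D_g$
pulls back to $\dv(g|_{U_i})$. By \eqref{chart} and
\cite[Proposition 5.20]{KM} we get $\lct(S,\De;D_g)=\lct(X^*,g)$.
Since $S=\Proj R$, the effective divisors
$D\sim_\bQ-(K_S+\De)$ are exactly the divisors $(I/\deg g)D_g$. This
proves (1). Finally, $(X,0)$ is exceptional if and only if
$(S,\De+D)$ is klt for all such $D$ \cite[Theorem 4.9]{Pr}, and weakly
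exceptional if and only if it is lc for all such $D$
\cite[Theorem 2.1]{Ku1}.
\end{proof}

\begin{say}
Given finitely many complex varieties, points and ideals, choose a
finitely generated subring $A\subset\bC$ over which they are defined.
A \textsl{general reduction modulo $p$} is the base change by a
homomorphism $A\to\kk=\overline{\mathbb F}_p$ whose kernel lies in a
sufficiently small dense open subset of $\Spec A$. Arbitrarily large
primes $p$ occur, and any finite set of primes may be excluded. We
denote an object and its reduction by the same letter. For an ideal
$\fm$ and a power $q$ of $p$, the ideal generated by the $q$-th powers
of the elements of $\fm$ is written $\fm^{[q]}$.
\end{say}

\begin{prop}[{\cite[Theorem 6.8]{HY}, \cite[\S 2]{BMS}}]\label{HY}
Let $U$ be a smooth affine variety, $P\in U$ a point with maximal
ideal $\fm$, $\fa\ne0$ an ideal, and $t>0$ a fixed rational number.
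Consider a general reduction modulo $p$. Then the complex pair
$(U,\fa^t)$ is not klt at $P$ if and only if, in the reduction,
\[
\fa^{\up{tq}}\subset\fm^{[q]}\qquad\text{for all } q=p,p^2,p^3,\dots .
\]
\end{prop}

Indeed, by \cite{HY} the multiplier ideal of $\fa^t$ reduces to the
test ideal. By \cite{BMS} the displayed condition says that the test
ideal lies in $\fm$.

\section{Log canonical centres of homogeneous divisors}

When all weights are equal, the first lemma is Pukhlikov's bound for
the multiplicity of a divisor along a curve on a smooth projective
hypersurface (see \cite{Pu,dFEM}).

\begin{lem}\label{multiplicity}
In the situation of \ref{notation}, suppose that $X^*$ is smooth. Let
$Z\subset X$ be an irreducible closed $\bC^*$-invariant subvariety
with $\dim Z\ge2$. Then every form $g$ satisfies
$\mult_Z(\dv g)\le\deg g/w_n$.
\end{lem}

\begin{proof}
Let $Z^*=Z\setminus\{0\}$ and $B=\Gamma(Z^*,\OOO_Z)$. Since
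$\dim Z\ge2$, the elements of the graded domain $B$ extend to the
normalization of $Z$. So $B$ is integral over $\bC[Z]$, and has no
non-zero element of negative degree.

Put $\mu=\mult_Z(\dv g)$ and suppose that $\mu w_n>\deg g$. Represent
$g$ by a homogeneous polynomial. Let $z_i\in B$ be the restriction of
$x_i$, and let $v_i$ be new variables with $\deg v_i=w_i$. We claim
that there is a unique $h\in B[v]$, of ordinary degree at most
$\mu-2$ in $v$, such that
\begin{equation}\label{taylor}
g(z+v)\equiv f(z+v)\,h \mod (v_1,\dots,v_n)^\mu .
\end{equation}
Uniqueness holds over the fraction field of $B$, because $f(z+v)$ has
order exactly one in $v$. It therefore suffices to find $h$ over each
of the non-empty affine open sets
$\Spec B_l=Z\cap\{\partial f/\partial x_l\ne0\}$, which cover $Z^*$.
The elements $f(z+v)$ and $v_k$ $(k\ne l)$ are coordinates of the
power series ring $B_l[[v]]$. Expand $g(z+v)$ in these coordinates. By
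semicontinuity, $g|_X$ vanishes to order at least $\mu$ at every point
of $Z^*$. So each monomial of order less than $\mu$ that does not
involve $f(z+v)$ has a coefficient vanishing at every point of
$\Spec B_l$. These coefficients are zero, and the claim follows.

By uniqueness $h$ is homogeneous of degree $\deg g-1$. Hence
$g(z+v)-f(z+v)h$ is homogeneous of degree $\deg g$. By \eqref{taylor},
its coefficients in $B$ have degree at most $\deg g-\mu w_n<0$, so it
vanishes. Evaluating at a point of $Z^*$, we find that $f$ divides
$g$. This is impossible, since $g\ne0$ in $R$.
\end{proof}

\begin{say}
Let $P$ be a smooth point of an affine variety $U$ over $\kk$, with
maximal ideal $\fm$. We call $G\in\OOO(U)$ a \textsl{socle element at
$P$} if $G\notin\fm^{[p]}$ and $\fm G\subset\fm^{[p]}$. For any
system of local parameters $z_1,\dots,z_N$ at $P$, this means that
\[
G\equiv \text{(non-zero constant)}\cdot(z_1\cdots z_N)^{p-1}\mod\fm^{[p]} .
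\]
The property is unchanged if $G$ is multiplied by a function that does
not vanish at $P$.

If the variables carry positive weights, the degree of a polynomial is
the largest degree of its monomials. The degree of a function on a
closed subvariety of affine space is the least degree of a polynomial
representing it.
\end{say}

\begin{lem}\label{socle}
Let $U$ be a smooth closed subvariety of a complex affine space whose
coordinates have weights in $(0,1]$. Let $0\ne g\in\OOO(U)$ and $c>0$.
Suppose that $(U,c\dv g)$ is lc, and that the distinct points
$P_1,\dots,P_r$ are lc centres of this pair. Fix $\ep>0$. Then, in a
general reduction modulo $p$, there is a function $G$ on $U$ which is
a socle element at every $P_\nu$ and satisfies
\[
\deg G\le(c\deg g+\ep)\,p .
\]
\end{lem}

\begin{proof}
Let $\fm_\nu$ be the ideal of $P_\nu$, so that $g\in\fm_\nu$. Let
$E_\nu$ be a divisor of log discrepancy zero with centre $P_\nu$.
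Choose a rational number $0<\eta<\ep/r$. Then choose a rational number
$0<t<c$ with $(c-t)\ord_{E_\nu}g\le\eta$ for all $\nu$, and an integer
$L>0$ with $Lt,L\eta\in\bZ$. The pair $(U,g^t)$ is klt. The pair
$\bigl(U,(g^{Lt}\fm_\nu^{L\eta})^{1/L}\bigr)$ is not klt at $P_\nu$,
because $\ord_{E_\nu}\fm_\nu\ge1$.

Reduce modulo $p$ and apply Proposition~\ref{HY} to these pairs. Put
$m=\down{tp}$. If $g^m\in\fm_\nu^{[p]}$, then taking $(q/p)$-th powers
gives $g^{\up{tq}}\in\fm_\nu^{[q]}$ for all $q$, which is excluded.
So $g^m\notin\fm_\nu^{[p]}$. On the other hand
$g^{tM}\fm_\nu^{\eta M}\subset\fm_\nu^{[p]}$ for $M=L\up{p/L}$.

Let $e_\nu\ge m$ be the largest integer with $e_\nu\le tM$ and
$g^{e_\nu}\notin\fm_\nu^{[p]}$. We want one exponent that serves all
the points, so we bound the annihilator of $g^m$ directly. Choose a
rational number $0<t'<t$ and a rational number $\eta'$ with
$\eta<\eta'<\ep/r$ and $(c-t')\ord_{E_\nu}g\le\eta'$ for all $\nu$.
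These choices do not depend on $p$. We may assume that
$Lt',L\eta'\in\bZ$, and that the reduction is general for the pairs
defined by $t'$ and $\eta'$ as well. As above,
$g^{t'M}\fm_\nu^{\eta'M}\subset\fm_\nu^{[p]}$. For large $p$ we have
$t'M\le m$, since $M<p+L$. Therefore
\[
g^m\notin\fm_\nu^{[p]},\qquad
g^m\fm_\nu^{\eta'M}\subset\fm_\nu^{[p]}\qquad(\nu=1,\dots,r).
\]

Generate $\fm_\nu$ by affine linear functions that vanish at none of
the other points. Let $b_\nu$ be a product of as many of these
generators as possible, repetitions allowed, such that
$g^mb_\nu\notin\fm_\nu^{[p]}$. It has fewer than $\eta'M$ factors, and
$g^mb_\nu$ is a socle element at $P_\nu$. Hence $G=g^mb_1\cdots b_r$
is a socle element at every $P_\nu$. Its degree is at most
$cp\deg g+r\eta'(p+L)$, which is at most $(c\deg g+\ep)p$ for large
$p$.
\end{proof}

\begin{lem}\label{affine}
Let the variables $z_1,\dots,z_N$ have positive weights
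$v_1,\dots,v_N$, and let $H\in\kk[z_1,\dots,z_N]$.
\begin{enumerate}
\item If $H$ is a socle element at a point of $\bA^N$, then
$\deg H\ge(p-1)\sum v_i$.
\item If $H$ is a socle element at two distinct points, then
$\deg H\ge(p-1)(\sum v_i+\min v_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
A polynomial $C$ is uniquely of the form $\sum_m C_m^p z^m$, where
$0\le m_i\le p-1$. Put $\Phi(C)=C_{(p-1,\dots,p-1)}$. The map $\Phi$
is additive and $\Phi(D^pC)=D\Phi(C)$. If $\Phi(C)\ne0$, then
\begin{equation}\label{cartier}
\deg C\ge p\deg\Phi(C)+(p-1)\textstyle\sum v_i .
\end{equation}
For a point $Q$ with ideal $\fn$ we have $\Phi(\fn^{[p]})\subset\fn$
and $\Phi\bigl(\prod(z_i-z_i(Q))^{p-1}\bigr)=1$. So $\Phi(C)(Q)\ne0$
whenever $C$ is a socle element at $Q$. This gives (1).

Suppose that $H$ is a socle element at $Q$ and at $Q'\ne Q$. Among the
coordinates that separate $Q$ from $Q'$, let $z_k$ have the least
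weight. Put $C=(z_k-z_k(Q))H$. Then $\Phi(C)$ vanishes at $Q$ and not
at $Q'$. It thus involves a coordinate separating these points, and
$\deg\Phi(C)\ge v_k$. Now \eqref{cartier} gives (2).
\end{proof}

We come to the elimination step. The idea of viewing a polynomial ring
modulo $p$-th powers as a module over $\kk[h]$ goes back to Han and
Monsky \cite{HM}.

\begin{prop}\label{elimination}
Let $x$ and $y$ be two sets of variables with positive weights, and
let $\sigma$ be the sum of the weights of the variables $x$. Let
$F\in\kk[y]$ have degree $1$, and let $0\ne h\in\kk[x]$ be homogeneous
of degree $1$. We also allow the set $x$ to be empty, and then
$h=\sigma=0$. Let $Q_1,\dots,Q_r$ $(r\ge1)$ be zeros of $F$ at which
$dF\ne0$. Suppose that a function $G$ on
\[
U=\{F(y)+h(x)=0\}
\]
is a socle element at each point $(Q_\nu,0)$. Then there are an
integer $l$ with $0\le l\le(p-1)\min(1,\sigma)$ and a polynomial
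$G'\in\kk[y]$, not divisible by $F$, such that
\begin{enumerate}
\item $F^{p-1-l}G'$ is a socle element at each $Q_\nu\in\Spec\kk[y]$;
\item $\deg G\ge\deg G'+(p-1)\sigma-l$.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to find $l$ and $G'$ without the divisibility condition.
Indeed, if $F$ divides $G'$, then $l\ge1$ by (1), and we may replace
$(G',l)$ by $(G'/F,l-1)$. If the set $x$ is empty, take $l=0$ and let
$G'$ be a representative of $G$ of least degree.

Otherwise put $l=\down{(p-1)\min(1,\sigma)}$ and
$\kappa=(p-1)\sigma-l$. Write $(x^p)$ for the ideal generated by the
$p$-th powers of the variables $x$, and $x^{p-1}$ for the product of
their $(p-1)$-st powers. We have $h^{l+1}\in(x^p)$, because either
$l+1=p$, or $l+1$ exceeds the top degree $(p-1)\sigma$ of
$\kk[x]/(x^p)$.

Let $\tau$ be a variable of degree $1$, acting on $\kk[x]$ as
multiplication by $h$. For $b\in\kk[x]$, let $[b]$ be the coefficient
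of $x^{p-1}$ in $b$. Define
\[
\bar\Lambda\colon\kk[x]\longrightarrow\kk[\tau]/(\tau^{l+1}),\qquad
\bar\Lambda(b)=\sum_{m=0}^{l}[\,b\,h^{l-m}\,]\,\tau^m .
\]
This map is $\kk[\tau]$-linear, since $[bh^{l+1}]=0$. It is
homogeneous of degree $-\kappa$, it vanishes on $(x^p)$, and it sends
$x^{p-1}$ to $\tau^l$. The graded $\kk[\tau]$-module $\kk[x]$ is
torsion free and has no negative degrees, so it has a homogeneous
basis. Hence $\bar\Lambda$ lifts to a $\kk[\tau]$-linear map
$\kk[x]\to\kk[\tau]$, homogeneous of degree $-\kappa$. Extend scalars
by $\kk[\tau]\to\kk[y]$, $\tau\mapsto-F$. We obtain a $\kk[y]$-linear
map
\[
\Lambda\colon\OOO(U)=\kk[y]\otimes_{\kk[\tau]}\kk[x]\longrightarrow\kk[y]
\]
which lowers degrees by at least $\kappa$. So $G'=\Lambda(G)$
satisfies (2).

Let $\fn\subset\kk[y]$ be the ideal of $Q_\nu$. Choose
$z_1,\dots,z_N\in\kk[y]$ which together with $F$ are local parameters
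at $Q_\nu$. Then the $z_i$ and the variables $x$ are local parameters
of $U$ at $(Q_\nu,0)$. So, for some $\gamma\in\kk^*$,
\[
G-\gamma(z_1\cdots z_N)^{p-1}x^{p-1}\in\fn^{[p]}\OOO(U)+(x^p)\OOO(U).
\]
Applying $\Lambda$ we get
\[
G'-\gamma(z_1\cdots z_N)^{p-1}(-F)^l\in\fn^{[p]}+(F^{l+1}).
\]
Multiply by $F^{p-1-l}$. As $F^p\in\fn^{[p]}$, this proves (1).
\end{proof}

\section{The sharp bound for the weights of exceptional singularities}

We keep the notation of \ref{notation}. An \textsl{exponent of $f$} is
a vector $m\in\bZ^n_{\ge0}$ such that $x^m$ occurs in $f$. Put
\[
c=(1,\dots,1,1-I/w_n)\in\bQ^n,\qquad
\delta_j=1-(w_1+\cdots+w_j).
\]
Then $\langle w,c\rangle=\langle w,m\rangle=1$ for every exponent $m$.

\begin{lem}\label{interior}
Suppose that $(X,0)$ is canonical and exceptional. Then $I<w_n$.
Moreover, for every $v\in\bQ^n\setminus\bQ w$ there is an exponent $m$
of $f$ with $\langle v,m\rangle<\langle v,c\rangle$.
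\end{lem}

\begin{proof}
By Proposition~\ref{criterion}, the pair $(X^*,(I/w_n)\dv x_n)$ is
klt. In particular $I<w_n$. By inversion of adjunction
\cite[Theorem 5.50]{KM}, the pair
$(\bC^n,X+(I/w_n)\{x_n=0\})$ is plt outside the origin.

The desired inequality is unchanged if we add a multiple of $w$ to
$v$, or multiply $v$ by a positive number. So we may assume that $v$
is a primitive vector in $\bZ^n_{\ge0}$ with at least one zero entry.
The toric divisor over $\bC^n$ given by $v$ has a centre of positive
dimension, and it is different from $X$. Hence its log discrepancy for
the above pair is positive. That log discrepancy is
$\langle v,c\rangle-\min_m\langle v,m\rangle$.
\end{proof}

The inequalities in (2) below have the shape of Averkov's product-sum
inequalities for lattice simplices with one interior lattice point
\cite{Av,AKN}, and the use of Minkowski's theorem is taken from that
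setting.

\begin{lem}\label{product-sum}
Suppose that $(X,0)$ is canonical and exceptional. Then
\begin{enumerate}
\item $w_1\cdots w_n\le 1/d\le I$;
\item $w_1\cdots w_j\le\delta_j$ for $1\le j\le n-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The number $dI$ is a positive integer, so $1/d\le I$. The
exponents of $f$ span $\bQ^n$: a non-zero $v$ orthogonal to all of
them would not lie in $\bQ w$, and Lemma~\ref{interior} would fail for
$v$ or for $-v$. Let $M$ be an invertible matrix whose rows are
exponents of $f$. All entries of $Mw$ equal $1$. So $(\det M)w$ is
integral, and $d$ divides $\det M$. The rows of
$M\cdot\operatorname{diag}(w_1,\dots,w_n)$ are non-negative with sum
$1$. By Hadamard's inequality, $|\det M|\,w_1\cdots w_n\le1$.

(2) We have $\delta_j\ge\delta_{n-1}=w_n-I>0$. For $v\in\bR^j$ put
$e(v)=v_1+\cdots+v_j$. The linear forms $v_k/w_k-e(v)$,
$1\le k\le j$, have determinant $\delta_j/(w_1\cdots w_j)$. Suppose
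that this is less than $1$. By Minkowski's theorem there is
$0\ne v\in\bZ^j$ with $|v_k/w_k-e(v)|<1$ for all $k\le j$. Changing
the sign of $v$ if necessary, we assume $e(v)\ge0$. Extend $v$ by
zeros to a vector of $\bZ^n$. Then $v_k<(e(v)+1)w_k$ for all $k\le n$.
So every exponent $m$ satisfies $\langle v,m\rangle<e(v)+1$, and hence
\[
\langle v,m\rangle\le e(v)=\langle v,c\rangle .
\]
Since $v_n=0$, we have $v\notin\bQ w$. This contradicts
Lemma~\ref{interior} for $-v$.
\end{proof}

We also need an elementary majorization inequality, of the kind used
for sums of unit fractions in \cite{So}.

\begin{lem}\label{majorization}
Let $\xi_1\ge\cdots\ge\xi_r>0$ and $\eta_1,\dots,\eta_r>0$. Put
$E_j=\sum_{k\le j}(\eta_k-\xi_k)$. If $E_j\ge0$ for $j<r$ and
$E_r\le0$, then $\prod\xi_k\ge\prod\eta_k$. Equality implies
$\xi_k=\eta_k$ for all $k$.
\end{lem}

\begin{proof}
Summation by parts gives
\[
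\sum_k\log\frac{\eta_k}{\xi_k}\le\sum_k\frac{\eta_k-\xi_k}{\xi_k}
=\sum_{j<r}E_j\Bigl(\frac1{\xi_j}-\frac1{\xi_{j+1}}\Bigr)
+\frac{E_r}{\xi_r}\le0 .
\]
The first inequality is strict unless $\xi_k=\eta_k$ for all $k$.
\end{proof}

Sylvester's sequence is defined by $s_1=2$ and
$s_{j+1}=s_1\cdots s_j+1$. It satisfies
$1/s_1+\cdots+1/s_j=1-1/(s_1\cdots s_j)$.

\begin{thm}\label{bound}
Let $n\ge3$ and $u=s_1\cdots s_{n-1}$. Let
$(X,0)\subset(\bC^n,0)$ be an exceptional canonical singularity
defined by any weighted homogeneous polynomial $f$. Then, in the
notation of \ref{notation},
\[
d\le\frac1{w_1\cdots w_n}\le u(u-1),\qquad w_n\ge\frac1{u-1}.
\]
Each of the equalities $d=u(u-1)$ and $w_n=1/(u-1)$ holds if and only
if, after a rescaling of the coordinates,
\begin{equation}\label{extremal}
f=x_1^{s_1}+\cdots+x_{n-1}^{s_{n-1}}+x_n^{u-1}.
\end{equation}
This polynomial does define an exceptional canonical singularity.
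\end{thm}

\begin{proof}
\textbf{Step 1.} We show that $\delta_j\ge1/(s_1\cdots s_j)$ for
$j\le n-1$. Otherwise take the least $j$ for which this fails. Then
Lemma~\ref{majorization} applies to $(w_1,\dots,w_j)$ and
$(1/s_1,\dots,1/s_j)$. It gives
$w_1\cdots w_j\ge1/(s_1\cdots s_j)>\delta_j$, against
Lemma~\ref{product-sum}(2).

\textbf{Step 2.} Put $W=w_1\cdots w_n$. The vectors $w$ and
\[
\eta=(1/s_1,\dots,1/s_{n-1},\,1/u+I)
\]
both have sum $1+I$. By Step 1, Lemma~\ref{majorization} applies to
them. Using also Lemma~\ref{product-sum}(1), we get
\begin{equation}\label{chain}
W\ge\frac1u\Bigl(\frac1u+I\Bigr)\ge\frac1u\Bigl(\frac1u+W\Bigr).
\end{equation}
Hence $I\ge1/d\ge W\ge1/(u(u-1))$, and
\[
w_n=\delta_{n-1}+I\ge\frac1u+\frac1{u(u-1)}=\frac1{u-1}.
\]

\textbf{Step 3.} If $d=u(u-1)$ or $w_n=1/(u-1)$, then Step 2 forces
$W=1/(u(u-1))$. Both inequalities in \eqref{chain} are then
equalities. So $I=W$ and $w=\eta=(1/s_1,\dots,1/s_{n-1},1/(u-1))$.
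The denominators are pairwise coprime. Therefore the only monomials of
degree $1$ are the $n$ monomials in \eqref{extremal}. All of them
occur in $f$, because the exponents of $f$ span $\bQ^n$.

Conversely, \eqref{extremal} has $d=u(u-1)$, $w_n=1/(u-1)$ and $I>0$,
so it defines a canonical singularity \cite[Corollary 5.2]{IP}. The
numbers $s_1,\dots,s_{n-1},u-1$ increase strictly, and
$\sum_{k<n}1/s_k<1$. So the singularity is exceptional by
Theorem~\ref{Brieskorn}, whose proof does not use this section.
\end{proof}

\begin{rem}
For $n=3,4,5$ the largest degree is $30$, $1722$ and $3259830$
respectively. The extremal Brieskorn types are $(2,3,5)$, which is
$E_8$, then $(2,3,7,41)$ and $(2,3,7,43,1805)$. By
\cite[Theorem 3.5]{IP}, an exceptional canonical singularity defined
by a non-degenerate power series has a weighted plt blow-up whose
leading polynomial again defines an exceptional canonical singularity.
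The weight of this blow-up therefore obeys the same bounds.
\end{rem}

\section{Brieskorn singularities of arbitrary dimension}

In this section $n\ge3$ and $X\subset\bC^n$ is given by
\begin{equation}\label{eq-Brieskorn}
x_1^{a_1}+\cdots+x_n^{a_n}=0,\qquad 2\le a_1\le\cdots\le a_n .
\end{equation}
Thus $w_k=1/a_k$, and $X$ is canonical exactly when
$I=\sum1/a_k-1$ is positive \cite[Corollary 5.2]{IP}. For $i\ne j$ we
put
\[
\sigma_{ij}=\sum_{k\ne i,j}\frac1{a_k},\qquad\text{and}\qquad
\theta_0=\min\Bigl\{\frac1{a_n},\
\min_{i\ne j}\frac{\sigma_{ij}}{\gcd(a_i,a_j)}\Bigr\}.
\]

\begin{thm}\label{Brieskorn}
Suppose that the singularity \eqref{eq-Brieskorn} is canonical, and
let $(S,\De)$ be as in Proposition~\ref{criterion}.
\begin{enumerate}
\item We have $\theta(X)=\theta_0$, that is,
$\alpha(S,\De)=\theta_0/I$. The infimum is attained by $x_n$ or by an
irreducible factor of some $x_i^{a_i}+x_j^{a_j}$.
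\item $(X,0)$ is exceptional if and only if both of the following
hold:
\begin{gather}
\frac1{a_1}+\cdots+\frac1{a_{n-1}}<1;\label{condA}\\
\frac1{a_i-1}+\sigma_{ij}<1\quad\text{for all $i\ne j$ with
$a_i=a_j$}.\label{condB}
\end{gather}
\item $(X,0)$ is weakly exceptional if and only if \eqref{condA} and
\eqref{condB} hold with $\le$ in place of $<$.
\end{enumerate}
\end{thm}

We begin with the upper bound.

\begin{lem}\label{upper}
One of the forms named in Theorem~\ref{Brieskorn}(1) satisfies
$\theta(g)\le\theta_0$.
\end{lem}

\begin{proof}
Clearly $\theta(x_n)\le1/a_n$. Let $i\ne j$ and $e=\gcd(a_i,a_j)$. The
irreducible factors of $x_i^{a_i}+x_j^{a_j}$ are the forms
$g=x_i^{a_i/e}-\zeta x_j^{a_j/e}$ with $\zeta^e=-1$. They have degree
$1/e$. Take a zero $P\ne0$ of $g$ with $x_k(P)=0$ for $k\ne i,j$. Near
$P$ the functions $x_k$ $(k\ne j)$ are coordinates on $X$, and $g$ is
a unit times $\sum_{k\ne i,j}x_k^{a_k}$. The log canonical threshold
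of this sum is $\min(1,\sigma_{ij})$. So $\theta(g)\le\sigma_{ij}/e$.
\end{proof}

\subsection{Notation and first reductions}\label{setup}
Fix a form $g$ and put $c=\lct(X^*,g)$. We have to prove that
$c\deg g\ge\theta_0$. Let $Z$ be the closure of an lc centre of
$(X^*,c\dv g)$. There are finitely many lc centres and $\bC^*$ is
connected, so $Z$ is invariant. Since $X^*$ is smooth and the pair is
not klt along $Z$, we have $c\mult_Z(\dv g)\ge1$
\cite[Lemma 8.10]{Ko}. If $\dim Z\ge2$, then Lemma~\ref{multiplicity}
gives $c\deg g\ge w_n\ge\theta_0$.

From now on $Z$ is the closure of one orbit. Let $J$ be the set of
indices $k$ such that $x_k$ is not identically zero on $Z$. By
\eqref{eq-Brieskorn}, $|J|\ge2$. Let $i$ be the largest and $j$ the
second largest element of $J$, and put
\[
e=\gcd(a_i,a_j),\qquad r=a_j/e,\qquad
\sigma=\sum_{k\notin J}w_k .
\]
The smooth variety $U_i=X\cap\{x_i=1\}$ has the equation $F+h=0$,
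where
\[
F=1+\sum_{k\in J\setminus\{i\}}x_k^{a_k},\qquad
h=\sum_{k\notin J}x_k^{a_k}.
\]
By \eqref{chart}, the pair $(U_i,c\dv g)$ is lc, and each point of
$Z\cap U_i$ is an lc centre of it. These points form one orbit of the
group of $(d/a_i)$-th roots of unity. This group acts on $x_j$ by a
character of order
\[
\frac{d/a_i}{\gcd(d/a_i,d/a_j)}=r .
\]
So we can choose $P_1,\dots,P_r\in Z\cap U_i$ with distinct
$x_j$-coordinates. Let $y$ denote the set of variables $x_k$,
$k\in J\setminus\{i\}$, and write $P_\nu=(Q_\nu,0)$, with $Q_\nu$ in
the $y$-space.

Fix $\ep>0$ and take a general reduction modulo $p$. In particular
$p\nmid d$, and the $x_j$-coordinates of the $Q_\nu$ remain distinct
and non-zero. Lemma~\ref{socle} gives a function $G$ on $U_i$ which is
a socle element at every $P_\nu$, with $\deg G\le(c\deg g+\ep)p$. We
shall prove that
\begin{equation}\label{goal}
\deg G\ge(p-1)\theta_0 .
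\end{equation}
Letting $p\to\infty$ and then $\ep\to0$, we get $c\deg g\ge\theta_0$.

Apply Proposition~\ref{elimination}. It gives $l\ge0$ and
$G'\in\kk[y]$, not divisible by $F$, such that $F^{p-1-l}G'$ is a
socle element at every $Q_\nu$, and
\begin{equation}\label{kappa}
\deg G\ge\deg G'+\kappa,\qquad\text{where }\ \kappa=(p-1)\sigma-l\ge0 .
\end{equation}

\subsection{Case $|J|=2$}
Here $\kk[y]=\kk[x_j]$ and $\sigma=\sigma_{ij}$. The polynomial
$F=1+x_j^{a_j}$ has simple zeros, so $G'$ vanishes to order $l$ at
each of the $r$ points $Q_\nu$. Hence $\deg G'\ge rlw_j=l/e$. By
\eqref{kappa},
\[
\deg G\ge\frac le+\kappa\ge\frac{l+\kappa}e=(p-1)\frac{\sigma_{ij}}e ,
\]
which proves \eqref{goal}.

\subsection{Case $|J|\ge3$}
We take the norm of $G'$ under a general projection. For smooth
projective hypersurfaces, general projections were used to estimate
thresholds in \cite{Pu,Ch,dFEM}. With unequal weights, a general
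linear projection does not respect degrees. The elimination has
removed this obstacle, since $x_j$ has the least weight among the
remaining variables $y$.

Put $T=J\setminus\{i,j\}$ and choose a general vector
$\beta\in\kk^T$. For $k\in T$ let $t_k=x_k-\beta_kx_j$, and give $t_k$
the weight $w_k$. Since $w_j\le w_k$, the coordinates $(t,x_j)$ define
the same degree function on $\kk[y]$ as the original ones. In the new
coordinates $F$ has degree $a_j$ in $x_j$, with a non-zero constant as
leading coefficient. Let $\tau$ be a variable of weight $1$, and
consider
\[
\pi=(t,F)\colon\Spec\kk[y]\longrightarrow\Spec\kk[t,\tau].
\]
Then $\kk[y]$ is free over $\kk[t,\tau]$ with basis
$1,x_j,\dots,x_j^{a_j-1}$. Division by $F-\tau$ with respect to $x_j$
does not raise degrees. So the coefficient of $x_j^m$ in $G'x_j^{m'}$
has degree at most $\deg G'+(m'-m)w_j$. Taking the determinant, we see
that the norm $N\in\kk[t,\tau]$ of $G'$ satisfies
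\begin{equation}\label{norm}
\deg N\le a_j\deg G' .
\end{equation}

We claim that $\tau^{p-1-l}N$ is a socle element at each
$\pi(Q_\nu)$, and that these $r$ points are distinct. The polynomial
$F$ is irreducible by Eisenstein's criterion, because
$1+\sum_{k\in T}x_k^{a_k}$ is non-constant and square-free. As $F$
does not divide $G'$, the set $\{F=G'=0\}$ has codimension at least
two. The fibre of $\pi$ through $Q_\nu$ is the intersection of
$\{F=0\}$ with the line through $Q_\nu$ in the general direction
$(\beta,1)$. This line is transversal to $\{F=0\}$ at $Q_\nu$. It
contains no other $Q_{\nu'}$, and it does not meet $\{F=G'=0\}$
outside $Q_\nu$. Thus the images are distinct, $\pi$ is \'etale at
$Q_\nu$, and $G'$ is a unit at all other points of the fibre. Let
$\widehat\OOO$ be the completed local ring at $\pi(Q_\nu)$. Then
\[
\kk[y]\otimes_{\kk[t,\tau]}\widehat\OOO=\widehat\OOO\times C,
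\]
where the first factor is the completed local ring at $Q_\nu$ and $G'$
is a unit in $C$. So in the first factor $N$ is a unit times $G'$,
while $\tau=F$. The claim follows.

Put $\chi=0$ if $r=1$, and $\chi=w_j$ if $r\ge2$. All the variables
$t_k$ and $\tau$ have weight at least $w_j$. So Lemma~\ref{affine}
gives
\[
(p-1-l)+\deg N\ge(p-1)\Bigl(1+\sum_{k\in T}w_k+\chi\Bigr).
\]
Now $\sigma+\sum_{k\in T}w_k=\sigma_{ij}$. Together with
\eqref{kappa} and \eqref{norm} this yields
\begin{equation}\label{final}
a_j\deg G\ge\deg N+\kappa\ge(p-1)(\sigma_{ij}+\chi).
\end{equation}
If $r=1$, then $a_j=e$, and \eqref{final} implies \eqref{goal}. If
$r\ge2$, then $a_j\le a_i-1$ and
$\sigma_{ij}+\chi=1+I-w_i\ge1-1/a_i$. So \eqref{final} gives
\[
\frac{\deg G}{p-1}\ge\frac{1-1/a_i}{a_i-1}=\frac1{a_i}\ge\frac1{a_n},
\]
and \eqref{goal} holds again.

\subsection{End of the proof of Theorem~\ref{Brieskorn}}
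We have shown that $\theta(g)\ge\theta_0$ for every form $g$. With
Lemma~\ref{upper} this proves (1). Since the infimum is attained,
Proposition~\ref{criterion} shows that $(X,0)$ is exceptional if and
only if $\theta_0>I$, and weakly exceptional if and only if
$\theta_0\ge I$. We compare each term of $\theta_0$ with $I$.

The inequality $1/a_n>I$ is \eqref{condA}. If $a_i=a_j=a$, then
$I=\sigma_{ij}+2/a-1$, and
\[
\frac{\sigma_{ij}}a-I=\frac{a-1}a\Bigl(1-\frac1{a-1}-\sigma_{ij}\Bigr).
\]
So these terms give \eqref{condB}. The same holds for the non-strict
inequalities.

It remains to see that the terms with $a_j<a_i$ impose no further
condition. In this case $e=\gcd(a_i,a_j)\le a_i/2$. If $I\le1/a_n$,
then
\[
\sigma_{ij}-eI=1-\frac1{a_j}-\frac1{a_i}-(e-1)I
\ge1-\frac1{a_j}-\frac e{a_i}\ge0 .
\]
If moreover $I<1/a_n$, then the first inequality is strict when $e>1$,
and the second is strict when $e=1$. This proves (2) and (3). \qed

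\begin{exmp}
For $n=3$, condition \eqref{condA} leaves the canonical types
$(2,3,3)$, $(2,3,4)$ and $(2,3,5)$. Condition \eqref{condB} removes
the first, which is $D_4$. For $n=4$, the canonical types that satisfy
\eqref{condA} but not \eqref{condB} are $(2,3,7,7)$, $(2,4,5,5)$ and
$(3,3,4,4)$. These are the three cases discarded in \cite[\S 5]{IP},
so we recover the classification given in Tables 1 and 2 there. Each
of the three has $\alpha(S,\De)=1$ and is weakly exceptional.
\end{exmp}

\begin{exmp}
Two further phenomena occur in higher dimensions. The type
$(2,3,11,14,14)$ satisfies \eqref{condA}, but $I=31/462$ and
$\theta_0=61/924$. So $\alpha(S,\De)=61/62$, and the singularity is
not even weakly exceptional. The type $(4,5,5,6,11,11,12)$ satisfies
\eqref{condA}, and its largest exponent is not repeated. It is still
not exceptional, since the left side of \eqref{condB} equals $1$ for
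the pair $(11,11)$.
\end{exmp}

\begin{thebibliography}{99}

\bibitem{Av}
G. Averkov, \emph{On the size of lattice simplices with a single
interior lattice point}, SIAM J. Discrete Math. \textbf{26} (2012),
515--526.

\bibitem{AKN}
G. Averkov, J. Kr\"umpelmann and B. Nill, \emph{Largest integral
simplices with one interior integral point: solution of Hensley's
conjecture and related results}, Adv. Math. \textbf{274} (2015),
118--166.

\bibitem{Bi}
C. Birkar, \emph{Anti-pluricanonical systems on Fano varieties}, Ann.
of Math. \textbf{190} (2019), 345--463.

\bibitem{BMS}
M. Blickle, M. Musta\c t\u a and K. E. Smith, \emph{Discreteness and
rationality of $F$-thresholds}, Michigan Math. J. \textbf{57} (2008),
43--61.

\bibitem{BGK}
C. P. Boyer, K. Galicki and J. Koll\'ar, \emph{Einstein metrics on
spheres}, Ann. of Math. \textbf{162} (2005), 557--580.

\bibitem{Ch}
I. Cheltsov, \emph{Log canonical thresholds on hypersurfaces}, Sb.
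Math. \textbf{192} (2001), 1241--1257.

\bibitem{CP}
I. Cheltsov and J. Park, \emph{Total log canonical thresholds and
generalized Eckardt points}, Sb. Math. \textbf{193} (2002), 779--789.

\bibitem{CPS}
I. Cheltsov, J. Park and C. Shramov, \emph{Exceptional del Pezzo
hypersurfaces}, J. Geom. Anal. \textbf{20} (2010), 787--816.

\bibitem{dFEM}
T. de Fernex, L. Ein and M. Musta\c t\u a, \emph{Bounds for log
canonical thresholds with applications to birational rigidity}, Math.
Res. Lett. \textbf{10} (2003), 219--236.

\bibitem{ELW}
L. Esser, J. Liu and C. Wang, \emph{Exceptional Fano varieties with
small minimal log discrepancy}, arXiv:2406.03570.

\bibitem{HM}
C. Han and P. Monsky, \emph{Some surprising Hilbert--Kunz functions},
Math. Z. \textbf{214} (1993), 119--135.

\bibitem{HLM}
J. Han, J. Liu and J. Moraga, \emph{Bounded deformations of
$(\epsilon,\delta)$-log canonical singularities}, arXiv:1903.07202.

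\bibitem{HY}
N. Hara and K. Yoshida, \emph{A generalization of tight closure and
multiplier ideals}, Trans. Amer. Math. Soc. \textbf{355} (2003),
3143--3174.

\bibitem{IP}
S. Ishii and Yu. Prokhorov, \emph{Hypersurface exceptional
singularities}, Internat. J. Math. \textbf{12} (2001), 661--687.
Statements are numbered as in arXiv:math/9910123.

\bibitem{JK}
J. M. Johnson and J. Koll\'ar, \emph{Fano hypersurfaces in weighted
projective $4$-spaces}, Experiment. Math. \textbf{10} (2001),
151--158.

\bibitem{Ko}
J. Koll\'ar, \emph{Singularities of pairs}, Proc. Sympos. Pure Math.
\textbf{62}, Part 1 (1997), 221--287.

\bibitem{KM}
J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge Univ. Press, 1998.

\bibitem{Ku1}
S. A. Kudryavtsev, \emph{Pure log terminal blow-ups}, Math. Notes
\textbf{69} (2001), 814--819.

\bibitem{Ku2}
S. A. Kudryavtsev, \emph{On exceptional terminal singularities},
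arXiv:math/0111303.

\bibitem{Ku3}
S. A. Kudryavtsev, \emph{Classification of three-dimensional
exceptional log canonical hypersurface singularities I, II}, Izv.
Math. \textbf{66} (2002), 949--1034; \textbf{68} (2004), 355--364.

\bibitem{Pr}
Yu. G. Prokhorov, \emph{Blow-ups of canonical singularities}, Algebra
(Moscow, 1998), de Gruyter, 2000, 301--317.

\bibitem{Pu}
A. V. Pukhlikov, \emph{Birationally rigid Fano hypersurfaces}, Izv.
Math. \textbf{66} (2002), 1243--1269.

\bibitem{ST}
T. Sano and L. Tasin, \emph{On K-stability of Fano weighted
hypersurfaces}, arXiv:2111.15209.

\bibitem{Sh}
V. V. Shokurov, \emph{$3$-fold log flips}, Russian Acad. Sci. Izv.
Math. \textbf{40} (1993), 95--202.

\bibitem{So}
K. Soundararajan, \emph{Approximating $1$ from below using $n$
Egyptian fractions}, arXiv:math/0502247.

\bibitem{To}
B. Totaro, \emph{Klt varieties with conjecturally minimal volume},
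Int. Math. Res. Not. (2024), no.~1, 462--491.

\end{thebibliography}

\end{document}
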